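\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\E{\mathbf E}\def\P{\mathbf P}\def\cF{\mathcal F}
\def\ep{\varepsilon}\def\fl#1{\lfloor#1\rfloor}

\begin{document}

\title{Fundamental diagram and hydrodynamic limit of the\\
Nagel--Schreckenberg traffic flow model with maximal velocity two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}. We consider the Nagel--Schreckenberg model with
maximal velocity 2 and any braking probability $0<p<1$. This is the first
case in which vehicles have inertia: the dynamics does not preserve the
order of configurations, and its stationary measures are unknown. We prove
that the limit flux exists and depends only on the density, and that for
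arbitrary initial data the rescaled density converges, for all times, to
the entropy solution of the Lighthill--Whitham--Richards equation. Thus the
model has no hysteresis, and the outflow from a jam equals the maximal
flux. We also prove that the fundamental diagram is not concave for $p$
close to 1. The key step is a hidden monotonicity of the law of a
trajectory, obtained by exchanging the waiting time of a standing vehicle
with its first free step.

\bigskip\noindent{\bf Keywords}: traffic flow, probabilistic cellular
automaton, fundamental diagram, stochastic order, hydrodynamic limit.

\bigskip\noindent{\bf AMS Subject Classification}: Primary 60K35;
Secondary 37B15, 35L65, 90B20.

\section{Introduction}\label{s:intro}

Let $x_i\in\Z$ and $v_i\in\{0,\dots,V\}$, $i\in\Z$, be the positions and
velocities of particles (vehicles) on a one-lane road. Particles are
numbered against the direction of motion, so that $x_i<x_{i-1}$. If a
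configuration has a first or a last particle, we put the missing ones at
$+\infty$ or $-\infty$. Fix $p\in(0,1)$, set $q:=1-p$, and let
$\xi_i(t)\in\{0,1\}$ be independent with $\P(\xi_i(t)=1)=p$. The
Nagel--Schreckenberg model \cite{NS} is the Markov chain
\begin{equation}\label{e:model}
\begin{gathered}
 a_i(t):=\min\{v_i(t)+1,\ V,\ x_{i-1}(t)-x_i(t)-1\},\\
 v_i(t+1):=(a_i(t)-\xi_i(t))_+,\qquad x_i(t+1):=x_i(t)+v_i(t+1).
\end{gathered}
\end{equation}

The model adds two features to the exclusion rule: inertia (the term
$v_i+1$) and random braking. Without both one gets the deterministic
traffic map whose limit flux was studied by Blank \cite{Bl} for arbitrary
initial configurations. For $V=1$ there is no inertia, and one gets the
exclusion process with parallel update, which has explicit stationary
measures \cite{SSNI,Bl2}. With both features the model is the basic
cellular automaton of traffic theory; see \cite{CSS}, and \cite{GG} for the
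mathematical questions raised by models of this kind. Our knowledge of it
comes mainly from simulations and mean field approximations, the latter
developed mostly for $V=2$ \cite{Sch}. Its description by a conservation
law is usually taken as a hypothesis, as in \cite{GSSS}.

The rigorous hydrodynamic theory of systems with unknown stationary
measures \cite{Se,Re,BGRS} rests on monotonicity, and inertia destroys it.
A particle placed one site further ahead may be forced to stop, and may end
up behind the position it would otherwise have reached. As far as we know,
even the existence of the limit flux has not been proved for any $V\ge2$
and $0<p<1$.

We describe the flow by its {\em counting function}
$$N(t,k):=\max\{i:\ x_i(t)>k\}.$$
The difference $N(t,k-1)-N(t,k)$ is the occupation number of the site $k$,
and $N(t+1,k)-N(t,k)$ is the number of particles crossing the bond
$(k,k+1)$ in one step. Both belong to $\{0,1\}$. A configuration has
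{\em density} $\rho$ if $N(0,k)/k\to-\rho$ as $|k|\to\infty$. The limits as
$k\to-\infty$ and $k\to+\infty$ define in the same way the left and right
densities $\rho_l,\rho_r$. The {\em flux} up to time $t$ is
$\Phi(t):=(N(t,0)-N(0,0))/t$.

From now on $V=2$, and $p\in(0,1)$ is arbitrary. Positive constants $C,c$
depend only on $p$ and may change from line to line. Our main results are
as follows.

\begin{theorem}[Fundamental diagram]\label{t:fd}
There is a function $F=F_p$ on $[0,1]$, with Lipschitz constant at most $2$
and $F(0)=F(1)=0$, having the following properties.

{\rm(a)} For every initial configuration of density $\rho$, with any
velocities, $\Phi(t)\to F(\rho)$ a.s. If $\rho>0$, then also
$x_i(t)/t\to F(\rho)/\rho$ a.s.\ for each $i$.

{\rm(b)} On a ring of $L$ sites with $n$ particles, every stationary
distribution has mean flux within $CL^{-1/10}$ of $F(n/L)$.

{\rm(c)} On $\Z$, every stationary, translation invariant and translation
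ergodic measure of density $\rho$ has mean flux $F(\rho)$.
\end{theorem}

\begin{theorem}[Hydrodynamic limit]\label{t:hydro}
Let $N^n$ be the counting functions of a sequence of flows, defined on one
probability space, whose nonrandom initial configurations satisfy
$N^n(0,\fl{nx})/n\to U_0(x)$ for all real $x$. Then a.s.\
$N^n(\fl{nt},\fl{nx})/n$ converges, locally uniformly in $t\ge0$ and $x$,
to the viscosity solution of
\begin{equation}\label{e:HJ}
 \partial_tU=F(-\partial_xU),\qquad U(0,\cdot)=U_0 .
\end{equation}
Hence the number of particles in $(n\alpha,n\beta]$ at time $\fl{nt}$,
divided by $n$, converges to $\int_\alpha^\beta\rho(t,x)\,dx$, where $\rho$
is the entropy solution of the Lighthill--Whitham--Richards equation
$$\partial_t\rho+\partial_xF(\rho)=0,\qquad\rho(0,\cdot)=-U_0'.$$
\end{theorem}

\begin{theorem}[Outflow from a jam]\label{t:out}
If the initial configuration has left and right densities $\rho_l,\rho_r$,
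then a.s.\ $\Phi(t)$ converges to $\max_{[\rho_r,\rho_l]}F$ when
$\rho_l\ge\rho_r$, and to $\min_{[\rho_l,\rho_r]}F$ when $\rho_l\le\rho_r$.
In particular, the outflow from a compact jam into an empty road is
$\max F$.
\end{theorem}

\begin{theorem}[Loss of concavity]\label{t:conc}
We have $\max F_p\le1-p$, and $\max F_p/(1-p)\to1$ as $p\to1$. For all $p$
sufficiently close to $1$ the function $F_p$ is not concave.
\end{theorem}

The last two statements were not to be expected. In \cite{BSSS}, where the
simulations mostly use $V=5$, the outflow in this model is said to be
slightly below the maximum when $p>0$, and the diagram is said to have no
inflection point. For $V=2$ the first assertion fails for every $p$, and
concavity fails for large $p$.

The proofs rest on a statement about one particle
(Section~\ref{s:one}): if it starts from rest, then the {\em law} of its
trajectory is monotone both in its initial position and in the trajectory
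of its leader. In Section~\ref{s:flow} we show that initial velocities cost
only a sublinear error, which gives a comparison principle for arbitrary
configurations. Theorems~\ref{t:fd}--\ref{t:out} are derived from it in
Sections~\ref{s:rate} and~\ref{s:hydro}, and Theorem~\ref{t:conc} is proved
in Section~\ref{s:jam}.

The hidden monotonicity is false for $V\ge3$ (Remark~\ref{r:sharp}), and
that case remains open. We prove neither the uniqueness of the stationary
measure at a given density nor the smoothness of $F$.

\section{Dynamics of a single particle behind a barrier}\label{s:one}

By a {\em barrier} we mean either $b\equiv+\infty$, or an integer sequence
$b(t)$, $t\ge0$, with increments in $\{0,1,2\}$, in which an increment $0$
is never immediately followed by an increment $2$. Since accelerations are
at most $1$, the sequence $x_{i-1}(t)-1$ is always a barrier. A particle
behind $b$ has a {\em state} $(x,v)$ with $x\le b(t)$, and a {\em gap}
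$b(t)-x$. It advances by
$$(a-\xi(t))_+,\qquad a:=\min\{v+1,\ 2,\ b(t)-x\},$$
and this displacement is its new velocity. Let $P^b_{t,x,v}$ be the law of
its trajectory $(x(s))_{s\ge t}$. Given all particles ahead of it, a
particle of the flow moves according to such a law.

The velocities $1$ and $2$ give the same future. We call a state {\em slow}
if $a\le1$, that is, if the velocity is $0$ or the gap is at most $1$. For a
slow state we have
\begin{equation}\label{e:slow}
 P^b_{t,x,v}=P^b_{t,x,0}.
\end{equation}
We call a state {\em regular} unless $b(t)=x$ and $b(t+1)=x+2$. (The
excluded states are of the `Garden of Eden' type, see \cite{Sch}.) Every
state reached after at least one step is regular. Indeed, then
$x\le b(t-1)$, so $b(t)=x$ forces the last increment of $b$ to be $0$, and
the next one is at most $1$.

For two laws of trajectories we write $P\preceq P'$ if
$\int\phi\,dP\le\int\phi\,dP'$ for every $T$ and every nondecreasing
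function $\phi$ of $(x(t),\dots,x(T))$. By Strassen's theorem \cite{St},
this means that for every $T$ there is a coupling with $x(s)\le x'(s)$ for
all $t\le s\le T$. We use the same sign for the stochastic order of real
random variables. The letter $G$ always denotes a geometric variable,
$\P(G=n)=qp^n$, $n\ge0$.

\begin{lemma}[Exchange]\label{l:exch}
Let $b(t+1)\ge x+3$ and $w:=2-\xi(t)$. Let $\tilde P$ be the law of a
trajectory which jumps from $x$ to $x+w$ in its first step, and then
continues according to $P^b_{t+1,x+w,0}$. Then $P^b_{t,x,0}\preceq\tilde P$.
Moreover, for $k\ge x+3$ the first passage time to $[k,\infty)$ has the same
distribution under both laws.
\end{lemma}

\begin{proof}
The gap at time $t$ is positive. Hence under $P^b_{t,x,0}$ the particle
waits for $G$ steps and then moves to $x+1$. There it is moving and its gap
is at least $2$, so its next step is distributed as $w$ and is independent
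of $G$. Under $\tilde P$ the particle stands at $x+w<b(t+1)$ at time $t+1$,
so it also waits for a geometric time and then moves by $1$. Thus we can
realize the first $G+2$ increments of the two trajectories as the words
$$\underbrace{0\dots0}_{G}\,1\,w\qquad\mbox{and}\qquad
  w\,\underbrace{0\dots0}_{G}\,1 .$$
The partial sums of the first word do not exceed those of the second. At
time $t+G+2$ both particles are at $x+1+w$ and both are moving, so from
then on they can move together. Before that time both are in $[x,x+2]$.
\end{proof}

\begin{theorem}[Monotonicity in law]\label{t:mono}
Let $b\le b'$ be barriers. At time $t$, let $(x,v)$ be a state behind $b$
and let $(x',v')$ be a regular state behind $b'$. Assume that

{\rm(i)} $x\le x'$ and $(x,v)$ is slow, \quad or \quad
{\rm(ii)} $(x,v)=(x',v')$.

\noindent Then $P^b_{t,x,v}\preceq P^{b'}_{t,x',v'}$.
\end{theorem}

\begin{proof}
Fix the horizon $T$ and use backward induction in $t$. For $t=T$ the claim
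is just $x\le x'$. Let $t<T$. We use the same $\xi$ for the first step of
both particles, and check that the new states again satisfy (i) or (ii).
This is enough, because the new state behind $b'$ is automatically regular.

Note that $x=x'$ implies $a\le a'$. This is clear under (ii), and under (i)
we have $a=\min\{1,b(t)-x\}\le a'$.

{\em Case 1: $x=x'$ and $a=a'$.} The new states coincide, so (ii) holds.

This covers (ii) with $a=2$, while (ii) with $a\le1$ is a special case of
(i). So below we assume that (i) holds and that we are not in Case 1.

{\em Case 2: $a=0$ or $b(t+1)\le x+2$.} The new positions are ordered:
if $x<x'$ because $a\le1$, and if $x=x'$ because $a\le a'$. The lower
particle has either not moved, or has moved to $x+1$, where its gap is at
most $1$. Its new state is slow, so (i) holds.

{\em Case 3: $a=1$ and $b(t+1)\ge x+3$.} We claim that $x'+a'\ge x+2$. If
$x'=x$, then $a'=2$, since Case 1 is excluded. If $x'=x+1$ and $a'=0$, then
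$b'(t)=x'$ and $b'(t+1)\ge x'+2$, which contradicts regularity. If
$x'\ge x+2$, there is nothing to prove.

By (\ref{e:slow}) and Lemma~\ref{l:exch} it is enough to show that
$\tilde P\preceq P^{b'}_{t,x',v'}$. After one step the first of these
trajectories is in the slow state $(x+2-\xi,0)$. The second is at a site
not smaller than $x'+a'-\xi\ge x+2-\xi$. Hence (i) holds.
\end{proof}

\begin{remark}\label{r:sharp}
Slowness cannot be dropped from (i). Let $b(t)=b'(t)=2t+2$. A moving
particle started at $0$ never stops, so $x(2)\ge2$. A moving particle
started at $1$ has $x'(2)=1$ with probability $p^2$.

The theorem fails for every $V\ge3$. Let $b(t)=2t+1$, and let $b'=b$ except
that $b'(2)=6$. Both sequences are possible motions of a leader. Start from
rest at $0$, and consider the increasing event that $x(t)\ge t$ for all
$t\le7$. Behind $b$ a particle which has moved once never stops, so the
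event has probability $q$. Behind $b'$ its probability is smaller, because
the particle can visit $1,3,6$ and then stay at $6$.
\end{remark}

\section{Dynamics of the flow. Reduction to slow states}\label{s:flow}

Theorem~\ref{t:mono} does not compare moving particles at different sites.
This is a real obstacle: for $p$ close to $1$, a regularly spaced flow of
moving particles outperforms a flow started from rest for a long time
(cf.\ the metastable states in \cite{Sch}). We show that most particles
soon pass through a slow state, and that each of the others causes only a
logarithmic error.

\begin{lemma}\label{l:crude}
Let two particles behind barriers $b\le b'$ start from $x(0)\le x'(0)$ with
any velocities, and let them use the same noise. Let $R$ be the length of
the longest run of ones in $\xi(0),\dots,\xi(T-1)$. Then
$x(t)\le x'(t)+R+2$ for all $t\le T$.
\end{lemma}

\begin{proof}
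Fix $t$. Let $s\in[0,t]$ be the smallest time such that the gap of $x'$ is
at least $2$ at all times $s,\dots,t-1$. If $s>0$, then
$x(s)\le b'(s-1)\le x'(s-1)+1$. So in any case $x(s)\le x'(s)+1$. In each
of the steps $s,\dots,t-1$ the particle $x$ advances by at most $2-\xi$,
and $x'$ by at least $1-\xi$. After the first of these steps with $\xi=0$
the particle $x'$ is moving, and in all the remaining ones it advances by
exactly $2-\xi$. Thus $x-x'$ grows in at most $R+1$ steps, each time by $1$.
\end{proof}

\begin{lemma}\label{l:free}
Suppose that all particles of a finite flow start in an interval of length
$\ell\ge1$. Let $\sigma_i$ be the first time $t\ge1$ at which the particle
$i$ is slow. Then $\E\,\#\{i:\sigma_i>D\}\le1+C\ell/\sqrt D$ for all
integers $D\ge1$.
\end{lemma}

\begin{proof}
For each particle except the first put $d_i:=x_{i-1}(1)-x_i(1)$. Then
$\sum d_i\le\ell+2$. If $\sigma_i>D$, then in the steps $s=1,\dots,D$ the
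particle $i$ advances by exactly $2-\xi_i(s)$, and its leader by at most
$2-\xi_{i-1}(s)$. Hence the symmetric lazy random walk
$S_t:=\sum_{s=1}^t(\xi_i(s)-\xi_{i-1}(s))$ stays above $-d_i$ up to time
$D$. This walk is independent of $d_i$. By the reflection principle, the
conditional probability of this event is
$\P(-d_i<S_D\le d_i\mid d_i)\le Cd_i/\sqrt D$. It remains to sum over $i$.
\end{proof}

The law of the flow does not change if the noise is attached to sites
instead of particles. The model is then a cellular automaton of radius $2$,
and the crossing of the bond $(k,k+1)$ is decided by the sites
$k-1,\dots,k+2$. Therefore $N(T,k)$ is determined by $N(0,k)$ and by the
initial data and the noise in $[k-2T,k+2T]$. We refer to this as
{\em locality}.

\begin{theorem}[Comparison]\label{t:comp}
For any two initial configurations, any $k\in\Z$ and any $T\ge1$,
$$\E N(T,k)-\E N'(T,k)\le
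  \max_{|j-k|\le2T+1}\bigl(N(0,j)-N'(0,j)\bigr)+CT^{3/4}.$$
\end{theorem}

\begin{proof}
Renumbering the particles of one flow, we may assume that the maximum is
$0$. In both flows send the particles to the right of $[k-2T,k+2T]$ to
$+\infty$, and those to the left of it to $-\infty$. By locality the two
expectations do not change. Now $N(0,\cdot)\le N'(0,\cdot)$ everywhere,
which means that $x_i(0)\le x_i'(0)$ for all $i$. We may assume that the
remaining particles of the first flow have numbers $1,\dots,n$, where
$n\le4T+1$.

Put $D:=\fl{T^{3/4}}$. We construct the two flows particle by particle,
together with random integers $Z_i$, so that
\begin{equation}\label{e:Z}
 x_i(t)-Z_i\le x_i'(t)\qquad\mbox{for all }t\le T .
\end{equation}
Start with $Z_0:=2D$; here $x_0=x_0'=+\infty$. Suppose the particles with
numbers less than $i$ have been constructed, and condition on them and on
$Z_{i-1}$. Then $y:=x_i-Z_{i-1}$ has to move behind the barrier
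$b:=x_{i-1}-Z_{i-1}-1$, and $x_i'$ behind $b':=x'_{i-1}-1$. We freeze both
barriers after time $T$, so that $b\le b'$ at all times. Also
$y(0)+2D\le x_i'(0)$, whence $y(t)\le x_i'(t)$ for $t\le D$.

Drive $y$ and $x_i'$ by the same fresh noise $\xi_i$ up to the time
$\min\{\sigma_i,D\}$. Here $\sigma_i$ refers to the first flow.
\begin{itemize}
\item If $\sigma_i\le D$, then at time $\sigma_i$ the state of $y$ is slow,
and the state of $x_i'$ is regular because $\sigma_i\ge1$. Continue with
the ordered coupling of Theorem~\ref{t:mono}, and set $Z_i:=Z_{i-1}$.
\item If $\sigma_i>D$, keep using the same noise up to time $T$, and set
$Z_i:=Z_{i-1}+R_i+2$, with $R_i$ as in Lemma~\ref{l:crude}.
\end{itemize}
In both cases (\ref{e:Z}) holds. (If $x_i'=+\infty$, it is trivial, and we
just run $y$ and keep the same definition of $Z_i$.) By the Markov property
each of the two trajectories has the correct conditional law. Particles of
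the second flow with numbers above $n$ are added afterwards.

We have $\P(R_i\ge r)\le Tp^r$. Take $r=\lceil C\log(T+1)\rceil$ with $C$
so large that $p^r\le T^{-3}$. Since $R_i\le T$, Lemma~\ref{l:free} gives
$$\E Z_n\le2D+(r+2)\bigl(1+CT/\sqrt D\bigr)+n(T+2)Tp^r\le CT^{3/4}.$$
Finally, by (\ref{e:Z}) the inequality $x_i(T)>k$ implies $x_i'(T)>k-Z_n$.
Hence $N(T,k)\le N'(T,k-Z_n)\le N'(T,k)+Z_n$.
\end{proof}

\section{Rate of convergence: flat, arbitrary and (space) periodic
configurations}\label{s:rate}

We now combine martingale concentration with approximate additivity. This
scheme is known for monotone models; see Gravner and Griffeath \cite{GrG}
and Garnier and Ziliotto \cite{GZ}. Because of the error term in
Theorem~\ref{t:comp}, we reveal the noise in long blocks of time. Let
$\cF_s$ be the history of the flow up to time $s$.

\begin{lemma}\label{l:conc}
For every initial configuration and all $k\in\Z$, $T\ge1$, $r>0$,
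$$\P\bigl(|N(T,k)-\E N(T,k)|\ge r\bigr)\le2\exp(-cr^2T^{-7/4}).$$
\end{lemma}

\begin{proof}
Let $B:=\lceil T^{3/4}\rceil$ and $t_l:=\min\{lB,T\}$. Given $\cF_{t_l}$,
every possible function $N(t_{l+1},\cdot)$ lies between $N(t_l,\cdot)$ and
$N(t_l,\cdot)+B$. By the Markov property and Theorem~\ref{t:comp}, the
possible values of $\E[N(T,k)\mid\cF_{t_{l+1}}]$ differ by at most
$B+CT^{3/4}$. So this martingale has at most $2T^{1/4}$ increments, each
bounded by $CT^{3/4}$, and Azuma's inequality applies.
\end{proof}

In particular, the largest of $m$ such deviations has expectation at most
\begin{equation}\label{e:max}
 CT^{7/8}\sqrt{\log(m+1)},
\end{equation}
whatever the dependence between them.

For $\rho\in[0,1]$ let $m^+_\rho(s,t,k)$ and $m^-_\rho(s,t,k)$ be the
maximum and the minimum of $N(s,j)+\rho(j-k)$ over $|j-k|\le2t+1$.

\begin{lemma}\label{l:main}
There is a $2$-Lipschitz function $F$ with $F(0)=F(1)=0$ such that, for
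every initial configuration and all $\rho\in[0,1]$, $s\ge0$, $t\ge1$,
$k\in\Z$,
$$m^-_\rho(s,t,k)-Ct^{9/10}\le\E[N(s+t,k)\mid\cF_s]-tF(\rho)
  \le m^+_\rho(s,t,k)+Ct^{9/10}.$$
\end{lemma}

\begin{proof}
Consider the {\em flat} configuration $N(0,j)=\fl{-\rho j}$ with zero
velocities, and let $f_\rho(t):=\E N(t,0)$ for it. Compare an arbitrary
flow at time $s$ with the flat configuration shifted by $k$.
Theorem~\ref{t:comp}, used in both directions, gives
\begin{equation}\label{e:f}
 m^-_\rho(s,t,k)-Ct^{3/4}\le\E[N(s+t,k)\mid\cF_s]-f_\rho(t)
 \le m^+_\rho(s,t,k)+Ct^{3/4}.
\end{equation}

Apply this to the flat configuration itself. On the time interval $[0,s]$,
$s\ge1$, it gives $|\E N(s,j)+\rho j-f_\rho(s)|\le Cs^{3/4}$ for all $j$.
So by (\ref{e:max}),
$$\E|m^\pm_\rho(s,t,0)-f_\rho(s)|\le Cs^{7/8}\sqrt{\log(t+1)}.$$
Taking expectations in (\ref{e:f}), we get
\begin{equation}\label{e:add}
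 |f_\rho(s+t)-f_\rho(s)-f_\rho(t)|\le C(s+t)^{9/10}.
\end{equation}
By (\ref{e:add}) with $s=t$, the limit $h(t):=\lim_n2^{-n}f_\rho(2^nt)$
exists and $|h(t)-f_\rho(t)|\le Ct^{9/10}$. By (\ref{e:add}) again, $h$ is
additive, so $h(t)=tF(\rho)$ for some number $F(\rho)$. Together with
(\ref{e:f}) this proves the required inequalities.

Applying (\ref{e:f}) with $s=0$ to the flat configuration of density
$\rho'$, we get $|f_{\rho'}(t)-f_\rho(t)|\le2t|\rho-\rho'|+Ct^{3/4}$, which
gives the Lipschitz bound. Finally, $f_0\equiv f_1\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fd}]
(a) For every real $u$ we have $m^\pm_\rho(0,t,\fl{ut})=-\rho ut+o(t)$. By
Lemmas~\ref{l:conc} and~\ref{l:main} and the Borel--Cantelli lemma, a.s.\
$N(t,\fl{ut})/t\to F(\rho)-\rho u$ for all rational $u$. The case $u=0$ is
the statement about the flux. The statement about velocities follows
because $x_i(t)>k$ if and only if $N(t,k)\ge i$.

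(b) We may assume $L\ge5$. Lift the flow to an $L$-periodic flow on $\Z$
with periodic noise, and put $\rho:=n/L$, $t:=\fl{L/5}$. The function
$j\mapsto N(s,j)+\rho j$ is periodic. Let $M^+(s)$ and $M^-(s)$ be its
maximum and minimum. Since $4t+1\le L$, locality shows that the conditional
law of each $N(s+t,k)$ given $\cF_s$ is the same as with independent noise.
Therefore Lemma~\ref{l:main} and (\ref{e:max}) give
$$\E M^+(s+t)\le\E M^+(s)+tF(\rho)+Ct^{9/10},$$
and the symmetric lower bound for $M^-$. Iterate these bounds and use
$M^-(s)\le N(s,0)\le M^+(s)$. It follows that, for any initial
configuration, all limit points of $\E\Phi(s)$ lie within $Ct^{-1/10}$ of
$F(\rho)$. For a stationary distribution $\E\Phi(s)$ does not depend on $s$.

(c) By the ergodic theorem almost every configuration has density $\rho$.
Hence $\E\Phi(1)=\E\Phi(t)\to F(\rho)$ by (a) and bounded convergence.
\end{proof}

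\section{Dynamics of density profiles}\label{s:hydro}

Extend $F$ to a Lipschitz function on the line, concave if $F$ is concave.
A Lipschitz function $U$ is a viscosity solution of the equation in
(\ref{e:HJ}) if, for every $\phi\in C^1$, we have
$\partial_t\phi\le F(-\partial_x\phi)$ at local maxima of $U-\phi$ with
$t>0$, and the opposite inequality at local minima. We use the following
classical facts for Lipschitz $F$ and $U_0$.
\begin{itemize}
\item[(A)] Problem (\ref{e:HJ}) has a unique Lipschitz viscosity solution
$U$ \cite{CL,Is}.
\item[(B)] The function $-\partial_xU$ is the Kruzhkov entropy solution of
$\partial_t\rho+\partial_xF(\rho)=0$ with initial value $-U_0'$. See
\cite{KR}; by finite speed of propagation and the contraction properties of
the two equations, it is enough to know this when $U_0'$ is a compactly
supported step function.
\item[(C)] If $U_0(x)=-\rho_lx$ for $x<0$ and $U_0(x)=-\rho_rx$ for $x>0$,
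then $U(1,0)$ equals $\max_{[\rho_r,\rho_l]}F$ for $\rho_l\ge\rho_r$, and
$\min_{[\rho_l,\rho_r]}F$ for $\rho_l\le\rho_r$ \cite{Os}.
\item[(D)] If $F$ is concave, then the solution starting from the minimum
of two initial functions is the minimum of the two solutions. This follows
from the Hopf--Lax formula \cite{BE}.
\end{itemize}
The identification of the limit below follows the argument of Barles and
Souganidis \cite{BS} for monotone schemes.

\begin{proof}[Proof of Theorem~\ref{t:hydro}]
Apply Lemma~\ref{l:conc} conditionally on $\cF_s$. Outside an event of
probability at most $Cn^6\exp(-cn^{1/40})$ we have
$$\bigl|N^n(s+t,k)-\E[N^n(s+t,k)\mid\cF_s]\bigr|\le t^{9/10}$$
for all integers $0\le s\le n^2$, $|k|\le n^2$, $\sqrt n\le t\le n^2$. So
a.s.\ this holds for all large $n$. Fix such a realization.

The functions $N^n$ are $1$-Lipschitz in each variable. By the
Arzel\`a--Ascoli theorem, every subsequence of the rescaled functions has a
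further subsequence converging locally uniformly to a Lipschitz function
$U$. It satisfies $U(0,\cdot)=U_0$ and $-1\le\partial_xU\le0$. Passing to
the limit in Lemma~\ref{l:main}, we get for all $s\ge0$, $t>0$, $x$ and
$\rho\in[0,1]$
\begin{equation}\label{e:lim}
 \min_{|y-x|\le2t}\bigl(U(s,y)+\rho(y-x)\bigr)\le U(s+t,x)-tF(\rho)
 \le\max_{|y-x|\le2t}\bigl(U(s,y)+\rho(y-x)\bigr).
\end{equation}

Let $U-\phi$ have a local maximum, equal to $0$, at $(t_0,x_0)$ with
$t_0>0$. Then $\rho:=-\partial_x\phi(t_0,x_0)$ belongs to $[0,1]$. The
second inequality in (\ref{e:lim}) with $s=t_0-t$ gives, as $t\to0$,
$$\phi(t_0,x_0)-tF(\rho)
 \le\max_{|y-x_0|\le2t}\bigl(\phi(t_0-t,y)+\rho(y-x_0)\bigr)
 =\phi(t_0,x_0)-t\,\partial_t\phi(t_0,x_0)+o(t).$$
Thus $\partial_t\phi(t_0,x_0)\le F(\rho)$. Local minima are treated in the
same way with the first inequality. So $U$ is a viscosity solution, and by
(A) the whole sequence converges. The statement about the density follows
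from (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:out}]
Apply Theorem~\ref{t:hydro} with $N^n=N$ for all $n$, and use (C).
\end{proof}

\section{Dynamics of jams under strong braking}\label{s:jam}

For $p$ close to $1$, a particle approaching a jam usually stops one site
too early, as observed in \cite{Sch}. We show that closing these extra gaps
causes a macroscopic delay at a red light, and that this delay is
incompatible with (D).

In this section the particles $i\ge0$ start from rest at $x_i(0)=-i$, and
we measure the position of each of them from its own starting point. In
these coordinates the barrier of the particle $i\ge1$ is exactly the
displacement of the particle $i-1$. Let $\tau_i(k)$ be the first time at
which the displacement of the particle $i$ is at least $k$.

First consider one particle starting from rest at $0$ behind a fixed
barrier with $b(0)=0$. Let $\tau(k)$ be its first passage time to
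$[k,\infty)$, and put
$$A_k:=\inf\{t:\ b(t)\ge k\},\qquad B_m:=\max_{1\le j\le m}(A_j+m-j).$$

\begin{lemma}\label{l:pass}
For $k\ge1$ we have

{\rm(a)} $\tau(k)\succeq A_k+G$, if $A_k<\infty$;

{\rm(b)} $\tau(k)\preceq B_{k+1}+2+G$, if $A_{k+1}<\infty$;

{\rm(c)} $\P(\tau(k)=\tau(k+1)=t)\le q\,\P(\tau(k)=t)$ for each finite $t$.
This holds also when $b(0)>0$.
\end{lemma}

\begin{proof}
(a) Let $b'(t):=k-1$ for $t<A_k-1$, and $b'(t):=k+2(t-A_k+1)$ otherwise.
This is a barrier, and $b'\ge b$. The state $(k-1,0)$ is regular for it at
time $0$, and from this state the site $k$ is reached at time $A_k+G$. Now
apply Theorem~\ref{t:mono}.

(b) We have $\tau(1)=A_1+1+G$, so let $k\ge2$. For $x<k$ let $H(x,t)$ be
the passage time to $[k,\infty)$ of a particle standing at $x$ at time $t$.
After one step this particle is in a regular state at a site $\ge x$. So by
Theorem~\ref{t:mono},
$$H(x,t)\preceq H(x,t+1).$$
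If $x\le k-3$ and $b(t+1)\ge x+3$, then by Lemma~\ref{l:exch} the law of
$H(x,t)$ is a mixture of the laws of $H(x+1,t+1)$ and $H(x+2,t+1)$. Using
Theorem~\ref{t:mono} again, we get
$$H(x,t)\preceq H(x+1,t+1).$$
Since $B_m\ge A_m$ and $B_{m+1}\ge B_m+1$, these two inequalities give
$$H(0,0)\preceq H(0,B_3)\preceq H(1,B_4)\preceq\dots\preceq H(k-2,B_{k+1}).$$
From time $B_{k+1}$ on we have $b\ge k+1$. Hence the last variable is
distributed as $B_{k+1}+G+2$.

(c) The event requires that at time $t-1$ the particle is at $k-1$ with
$a=2$, and that $\xi(t-1)=0$. The first condition alone implies $\tau(k)=t$.
\end{proof}

\begin{lemma}\label{l:cap}
We have $\max F\le q$, and $\max F/q\to1$ as $q\to0$.
\end{lemma}

\begin{proof}
Let the road ahead of the particle $0$ be empty. The particle $n$ crosses
the bond $(0,1)$ at time $\tau_n(n+1)$. So by Theorem~\ref{t:out},
$\tau_n(n+1)/n\to1/\max F\in(0,\infty]$ a.s. The variable
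$\tau_n(1)\le\tau_n(n+1)$ is a sum of $n+1$ independent copies of $1+G$,
each of mean $1/q$. This proves the first claim.

Take $\theta>0$ with $pe^\theta<1$, and put
$\Lambda:=(1+q)e^{4\theta}\,\E e^{\theta G}$. We show by induction in $i$
that
\begin{equation}\label{e:exp}
 \E e^{\theta\tau_i(k)}\le\Lambda^{i+1}e^{2\theta k}
 \qquad\mbox{for all }k\ge1 .
\end{equation}
For $i=0$ this holds because $\tau_0(k)\le G+k$. For $i\ge1$ we have
$A_j=\tau_{i-1}(j)$. When $j+1$ is replaced by $j$, the quantity $A_j+m-j$
increases only if $A_j=A_{j+1}$, and then it increases by $1$. Hence
$$e^{\theta B_m}\le e^{\theta A_m}+(1-e^{-\theta})
  \sum_{j=1}^{m-1}e^{\theta(A_j+m-j)}\,{\bf1}\{A_j=A_{j+1}\}.$$
By Lemma~\ref{l:pass}(c) for the particle $i-1$ and the induction
hypothesis,
$$\E e^{\theta B_m}\le\Lambda^ie^{2\theta m}
  \Bigl(1+q(1-e^{-\theta})\sum_{l\ge1}e^{-\theta l}\Bigr)
  \le(1+q)\Lambda^ie^{2\theta m}.$$
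Now Lemma~\ref{l:pass}(b) gives (\ref{e:exp}).

By Jensen's inequality and Fatou's lemma,
$1/\max F\le\theta^{-1}\log\Lambda+2$. Take $\theta=\ep q$ with
$0<\ep<1$. As $q\to0$ we have
$\E e^{\theta G}=q/(1-pe^\theta)\to1/(1-\ep)$, and therefore
$\limsup q/\max F\le-\ep^{-1}\log(1-\ep)$. It remains to let $\ep\to0$.
\end{proof}

Now fix $K:=11520$, and fix $\ep>0$ so small that
$\lambda:=K\ep\le4^{-2K}$. Put $\theta:=\ep q$ and
$\kappa:=e^{-\ep-\ep^2}$.

\begin{lemma}\label{l:contr}
The following holds for all sufficiently small $q$, uniformly in $n$ and
$b$. If $A_n<\infty=A_{n+1}$, then
$$\sum_{k=1}^n\E e^{\lambda k-\theta\tau(k)}
  \le\kappa\sum_{k=1}^ne^{\lambda k-\theta A_k}+1 .$$
\end{lemma}

\begin{proof}
Put $w_k:=e^{\lambda k-\theta A_k}$, $W:=\sum_{k=1}^nw_k$,
$\Delta_k:=q(A_{k+1}-A_k)$ and $g:=\E e^{-\theta G}$. Then $g\ge e^{-\ep}$
by Jensen's inequality, and $g\to1/(1+\ep)$ as $q\to0$. By
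Lemma~\ref{l:pass}(a), for all $k\le n$,
\begin{equation}\label{e:g}
 \E e^{-\theta(\tau(k)-A_k)}\le g .
\end{equation}

{\em Step 1.} We show that if $k\ge2$, $\Delta_k\ge2$ and
$\Delta_{k-1}\le2K$, then for small $q$
\begin{equation}\label{e:gain}
 \E e^{-\theta(\tau(k)-A_k)}\le
 g\Bigl(1-\frac{\ep}{20}\,4^{-\Delta_{k-1}}\Bigr).
\end{equation}
Let $\sigma:=\tau(k-1)$. The variable $e^{-\theta(\tau(k)-A_k)}$ is at most
$1$, so by Lemma~\ref{l:pass}(c) the event $\tau(k)=\sigma$ contributes at
most $q$. Outside this event the particle is at $k-1$ at time $\sigma$. If
$\sigma<A_{k+1}$, its state is then slow, and
$\tau(k)=\max\{\sigma,A_k\}+1+G$ with $G$ independent of the past. If
$\sigma\ge A_{k+1}$, then $\sigma\ge A_k+2/q$, and the variable is at most
$e^{-2\ep}\le ge^{-\ep}$. Altogether
$$\E e^{-\theta(\tau(k)-A_k)}\le
  q+g\bigl(1-(1-e^{-\ep})\,\P(\sigma\ge A_k+1/q)\bigr).$$
For $q\le1/2$ we have $p^{1/q}\ge1/4$, so Lemma~\ref{l:pass}(a) gives
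$$\P(\sigma\ge A_k+1/q)\ge\P\bigl(G\ge(\Delta_{k-1}+1)/q\bigr)
  \ge4^{-\Delta_{k-1}}/8 .$$
Since $1-e^{-\ep}\ge\ep/2$, we get (\ref{e:gain}) as soon as
$q\le\ep e^{-\ep}4^{-2K}/80$.

{\em Step 2.} We show that the indices of Step 1 carry enough weight. Call
$k\le n$ {\em short} if $\Delta_k<2$, {\em long} if $\Delta_k>2K$, and
{\em medium} otherwise. The index $n$ is long. Let $W_s,W_m,W_l$ be the
sums of $w_k$ over the three classes. Let $Q_s$ (respectively $Q_m$) be the
sum of $w_k$ over those $k$ which are not short and for which $k-1$ is
short (respectively medium).

We have $w_{k+1}=e^{\ep(K-\Delta_k)}w_k$ and $w_{n+1}=0$. Hence
$$-w_1=\sum_{k=1}^n(w_{k+1}-w_k)
  \le(e^\lambda-1)(W_s+W_m)-(1-e^{-\lambda})W_l ,$$
which gives $W\le2w_1/\lambda+3(W_s+W_m)$. Along a run of short indices the
weights grow by a factor of at least $e^{\lambda/2}$ at each step, and each
maximal run is followed by an index counted in $Q_s$. So
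$W_s\le2Q_s/\lambda$. If $k$ is medium, then $w_k\le2w_{k+1}$, and $k+1$ is
either short or counted in $Q_m$. So $W_m\le2(W_s+Q_m)$. These three
inequalities give
\begin{equation}\label{e:weight}
 Q_s+\lambda Q_m/3\ge(\lambda W-2w_1)/18 .
\end{equation}

{\em Step 3.} By (\ref{e:g}), (\ref{e:gain}) and $\lambda\le4^{-2K}$, the
left-hand side in the lemma is at most
$$gW-\frac{g\ep}{20}\Bigl(\frac{Q_s}{16}+4^{-2K}Q_m\Bigr)
  \le gW-\frac{g\ep}{320}\Bigl(Q_s+\frac{\lambda Q_m}3\Bigr).$$
By (\ref{e:weight}), $w_1\le2$ and $K=2\cdot320\cdot18$, this is at most
$g(1-2\ep^2)W+1$. Finally $(1-2\ep^2)/(1+\ep)<\kappa$, so
$g(1-2\ep^2)\le\kappa$ for small $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conc}]
The statements about $\max F$ are Lemma~\ref{l:cap}. Put
$t_*:=(1+\ep/2)/q$ and $\gamma:=\ep/(4K)$. Let $q$ be so small that
Lemma~\ref{l:contr} applies and $t_*\max F>1$.

Add a red light to the jam: fill all sites to the right of $n$ with
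standing particles. They never move, and each particle $i\ge0$ a.s.\
eventually advances by exactly $n$. Let
$Y_i:=\sum_{k=1}^ne^{\lambda k-\theta\tau_i(k)}$. Then
$Y_0\le ne^{\lambda n}$, and $\E Y_i\le\kappa\,\E Y_{i-1}+1$ by
Lemma~\ref{l:contr}. Since $\kappa<1\le e^\lambda\kappa$, we get
$\E Y_n\le2ne^{\lambda n}\kappa^n$. For $k_n:=\lceil(1-\gamma)n\rceil$,
Markov's inequality gives
$$\P(\tau_n(k_n)\le nt_*)\le e^{\theta nt_*-\lambda k_n}\,\E Y_n
  \le2ne^{-n\ep^2/4}.$$
So with probability tending to $1$, the particle $n$ is still to the left
of the point $-\gamma n$ of the road at time $\fl{nt_*}$. Therefore the
limit $U$ given by Theorem~\ref{t:hydro} for these flows satisfies
\begin{equation}\label{e:late}
 U(t_*,-\gamma)\le1 .
\end{equation}

The initial function is $U_0(x)=\min\{(-x)_+,\,1-x\}$. Let $U^J$ be the
solution starting from $(-x)_+$. It is nonincreasing in $x$, and by (C) and
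scaling $U^J(t_*,0)=t_*\max F>1$. The function $1-x$ is a stationary
solution. If $F$ were concave, (D) would give
$$U(t_*,-\gamma)=\min\{U^J(t_*,-\gamma),\,1+\gamma\}>1,$$
which contradicts (\ref{e:late}).
\end{proof}

\end{document}
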